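\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[a4paper,hmargin=28mm,vmargin=24mm]{geometry}
\numberwithin{equation}{section}

\newcommand{\MP}{M_\mathrm{P}}
\newcommand{\sR}{{}^{(3)}\!R}
\newcommand{\sG}{{}^{(3)}\!G}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\curl}{\mathsf{c}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\pb}[1]{\left\{#1\right\}}

\begin{document}

\title{Canonical formulation, boundary variables and path integral for generalized vacuum energy sequestering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give the Hamiltonian formulation of the local sequestering models in which any of the cosmological, gravitational, Gauss--Bonnet and Pontryagin couplings are constants of integration. This includes the model that sequesters graviton loops, whose canonical analysis was left open. Every model has two local gravitational degrees of freedom. In the canonical path integral, the boundary fluxes determine the weight for the integration over the couplings. We prove that a complete set of local boundary variables can be prescribed together with the fluxes if and only if the Gauss--Bonnet and Pontryagin couplings are fixed. In particular, the graviton-loop model has no analogue of the Einstein frame of any finite differential order. We then remove this obstruction by a correction of the flux, which is unique within a natural class and vanishes on intrinsically flat boundaries. The result is a local variational principle in closed form, and a path integral in which the vacuum energy only shifts the argument of one sequestering function.
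\end{abstract}

\section{Introduction}

The accelerated expansion of the universe is well described by a small positive cosmological constant. Quantum field theory gives no reason for it to stay small. Each order of the loop expansion adds a vacuum energy set by the cutoff, and in general relativity (GR) the bare constant has to be readjusted every time \cite{Weinberg,Padilla}.

In the covariant form of unimodular gravity, a three-form turns the cosmological constant into a constant of integration, conjugate to the four-volume \cite{HT,Unruh}. The local version \cite{KPSZ} of vacuum energy sequestering \cite{KP1} does the same for the gravitational constant. When the fluxes of both three-forms are prescribed, they fix the spacetime average of the scalar curvature, and the vacuum energy of matter drops out of the Einstein equation. Loops with gravitons are not canceled, since they depend on the gravitational constant. Kaloper and Padilla therefore proposed to promote the Gauss--Bonnet coupling instead of, or in addition to, the gravitational constant \cite{KP2}. The first of these models is known as Omnia Sequestra \cite{CLP}.

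The canonical structure is understood only for the earlier model. Bufalo, Kluso\v{n} and Oksanen \cite{BKO} found two local degrees of freedom and two zero modes. They obtained a path integral of the Ng--van Dam form \cite{NvD}, with an unspecified measure for the two constants, and argued for a relation between the constants and the average energy density and pressure. Svesko and Zahariade \cite{SZ} showed that the cancellation relies on prescribing the three-forms on both the initial and the final hypersurface. They left the Hamiltonian analysis of the graviton-loop model for future work. The variables conjugate to the constants have also been studied in Refs.~\cite{JSVY,Magueijo}. For Omnia Sequestra, Coltman, Li and Padilla \cite{CLP} found restrictions on the boundary variations that make the action stationary. As we shall see, these restrictions are not integrable, so they do not tell us which variables label the initial and final states.

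Here we treat all of these models at once, and we allow a variable Pontryagin coupling as well. There are three main results. First, a shift of the three-forms brings every model to the canonical form of GR with one global canonical pair for each three-form. This solves the problem posed in Ref.~\cite{SZ}. It also gives the path integral with a definite weight, which corrects the relation proposed in Ref.~\cite{BKO}. Second, we determine exactly which models admit local boundary variables at fixed fluxes. The models of Ref.~\cite{KP2} do not. The proof assumes no symmetry of the fields and no bound on the number of derivatives. Third, we construct a corrected flux for which such variables exist in closed form, without changing the field equations. The canonical results are exact. The functional integrals are formal, in the same sense as the canonical path integral of GR.

Section~\ref{sec:models} defines the models, and Sect.~\ref{sec:can} contains their Hamiltonian analysis. The path integral is derived in Sect.~\ref{sec:PI}. The obstruction to local boundary variables is proved in Sect.~\ref{sec:nogo} and removed in Sect.~\ref{sec:local}. We conclude in Sect.~\ref{sec:conc}.

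\section{Generalized vacuum energy sequestering}
\label{sec:models}

\subsection{Action and global constraints}

Spacetime is $[t_i,t_f]\times\Sigma$, where the spacelike hypersurfaces $\Sigma$ are closed, connected and oriented. The signature is $(-+++)$. We consider the action
\begin{equation}\label{S}
 S=\int d^4x\sqrt{-g}\left(\frac{\kappa^2}{2}R-\lambda+\theta\,\cG+\vartheta\,\cP+\cL_\mathrm{m}(g_{\mu\nu},\Psi)\right)+\int\sigma_a\,dA_a ,
\end{equation}
where $\cG=R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}-4R_{\mu\nu}R^{\mu\nu}+R^2$ and $\cP$ is the Pontryagin scalar, normalized below. The $A_a$, $a=1,\ldots,n$, are three-forms. The scalars $\sigma_a$ take values in a connected open set $\cD_\sigma\subset\mathbb{R}^n$. The couplings $\kappa^2>0$, $\lambda$, $\theta$ and $\vartheta$ are arbitrary real smooth functions of $\sigma$, and we write $f_{,a}=\partial f/\partial\sigma_a$. For simplicity, the matter fields $\Psi$ are bosonic, have no constraints of their own, and do not couple to derivatives of the metric.

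Usually the $\sigma_a$ are written as functions of the couplings, with nonvanishing derivatives. We have inverted these functions. The two principal examples are
\begin{align}
 &\lambda=\lambda(\sigma_1),\quad \kappa^2=\kappa^2(\sigma_2),\quad \theta=\vartheta=0 &&\text{(Ref.~\cite{KPSZ})},\label{modelI}\\
 &\lambda=\lambda(\sigma_1),\quad \theta=\theta(\sigma_2),\quad \kappa^2=\MP^2,\quad\vartheta=0 &&\text{(Omnia Sequestra)}.\label{modelII}
\end{align}

Variation of $A_a$ gives $d\sigma_a=0$, so the metric obeys $\kappa^2G_{\mu\nu}=T_{\mu\nu}-\lambda g_{\mu\nu}$. The integral of the field equation of $\sigma_a$ is
\begin{equation}\label{global}
 c_a=\int d^4x\sqrt{-g}\left(\lambda_{,a}-\tfrac12(\kappa^2)_{,a}R-\theta_{,a}\cG-\vartheta_{,a}\cP\right),
\end{equation}
where
\begin{equation}
 c_a=W_a(t_f)-W_a(t_i),\qquad W_a=\int_\Sigma A_a .
\end{equation}
We call $c_a$ the fluxes and $W_a$ the flux variables. Equation~\eqref{global} constrains the curvature only if the $W_a$ are prescribed at both ends. Otherwise it just determines their final values \cite{SZ}.

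\subsection{Curvature terms as exact forms}

We use the ADM variables $N$, $N^i$, $h_{ij}$, the future unit normal $n^\mu$, and $K_{ij}=(\dot h_{ij}-2D_{(i}N_{j)})/2N$. The Gauss--Codazzi identity reads
\begin{equation}
 \tfrac12R\,\vol=\tfrac12\bigl(\sR+K_{ij}K^{ij}-K^2\bigr)\vol+dY_R ,
\end{equation}
where $\vol=\sqrt{-g}\,d^4x$ and $Y_R$ is the three-form dual to $\sqrt{-g}\,(Kn^\mu-n^\nu\nabla_\nu n^\mu)$.

The two quadratic invariants are treated together by means of the self-dual connection \cite{Ashtekar}. Since $\Sigma$ is parallelizable, we can orthonormalize a fixed global coframe. This gives $e^0=Ndt$ and $e^I=e^I_i(dx^i+N^idt)$, $I=1,2,3$, as algebraic functions of the metric. Let $\omega$ and $\Omega$ be the spacetime spin connection and its curvature, and set
\begin{equation}
 \Gamma^I=-\tfrac12\epsilon^{IJL}\omega^{JL},\qquad \sK^I=\omega^{0I},\qquad F^I=d\Gamma^I+\tfrac12\epsilon^{IJL}\Gamma^J\Gamma^L ,
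\end{equation}
with wedge products understood. The curvature of $\Gamma+i\sK$ is
\begin{equation}\label{cF}
 \cF^I=F^I-\tfrac12\epsilon^{IJL}\sK^J\sK^L+iD\sK^I=-\tfrac12\epsilon^{IJL}\Omega^{JL}+i\Omega^{0I},
\end{equation}
where $D$ is the covariant exterior derivative of $\Gamma$. We have $\cG\,\vol=4\epsilon^{IJL}\Omega^{0I}\Omega^{JL}$, and we define $\cP\,\vol=2\Omega^{IJ}\Omega^{IJ}-4\Omega^{0I}\Omega^{0I}$. Squaring the two expressions in Eq.~\eqref{cF}, and using $DF^I=0$ and $D^2\sK^I=\epsilon^{IJL}F^J\sK^L$, we obtain
\begin{equation}
 (\cP-i\cG)\,\vol=4\cF^I\cF^I=d(Y_P-iY_G),
\end{equation}
with
\begin{align}
 Y_G&=\tfrac43\epsilon^{IJL}\sK^I\sK^J\sK^L-8\sK^IF^I,\\
 Y_P&=4\left(\Gamma^Id\Gamma^I+\tfrac13\epsilon^{IJL}\Gamma^I\Gamma^J\Gamma^L-\sK^ID\sK^I\right).
\end{align}
On $\Sigma$, $\Gamma$ is the spatial spin connection, $\sK^I=K^{IJ}e^J$, and $F^I=\sG^{IJ}{*e^J}$, where $\sG_{ij}$ is the Einstein tensor of $h_{ij}$. For $Q_r=\int_\Sigma Y_r$, $r=R,G,P$, this gives in particular
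\begin{equation}\label{Q}
 Q_R=\int d^3x\sqrt h\,K,\qquad Q_G=8\int d^3x\sqrt h\left(\det K-\sG^{ij}K_{ij}\right),
\end{equation}
where $\det K=\det(K^i{}_j)$. The functional $Q_G$ is the boundary term of Chern and Myers \cite{Chern,Myers}. The functional $Q_P$ depends on the chosen coframe only through an additive constant.

\section{Canonical formulation}
\label{sec:can}

\subsection{ADM representation of the action}

A direct Legendre transformation of the action \eqref{S} is awkward, because $\dot\theta$ multiplies a cubic polynomial in $K_{ij}$ and $\dot\vartheta$ multiplies spatial derivatives of $K_{ij}$. However, all such terms can be absorbed into the three-forms. Let $(u_R,u_G,u_P)=(\kappa^2,\theta,\vartheta)$ and define
\begin{equation}\label{shift}
 C_a=A_a+u_{r,a}Y_r .
\end{equation}
This translates $A_a$ by a local function of the other fields. It is therefore invertible off shell and has unit Jacobian. Since $du_r=u_{r,a}d\sigma_a$, we have the identity
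\begin{equation}
 u_r\,dY_r+\sigma_a\,dA_a=\sigma_a\,dC_a+d\left[(u_r-\sigma_au_{r,a})Y_r\right].
\end{equation}
Writing $dC_a=\partial_\mu\tau_a^\mu\,d^4x$, we find
\begin{align}
 S&=S_c+\left[\int_\Sigma(u_r-\sigma_au_{r,a})Y_r\right]_{t_i}^{t_f},\label{SSc}\\
 S_c&=\int dt\,d^3x\left\{N\sqrt h\left[\frac{\kappa^2}{2}\bigl(\sR+K_{ij}K^{ij}-K^2\bigr)-\lambda+\cL_\mathrm{m}\right]+\sigma_a\partial_\mu\tau_a^\mu\right\}.\label{Sc}
\end{align}
No field equation has been used. The action $S_c$ contains no derivatives of the couplings, and it does not contain $\theta$ or $\vartheta$ at all.

\subsection{Hamiltonian and constraints}

The last term of Eq.~\eqref{Sc} is already of first order, with $\sigma_a$ as the momentum conjugate to $\tau_a^0$. The momentum of the metric is
\begin{equation}\label{pi}
 \pi^{ij}=\frac{\kappa^2}{2}\sqrt h\,(K^{ij}-Kh^{ij}),\qquad K_{ij}=\frac{2}{\kappa^2\sqrt h}\left(\pi_{ij}-\tfrac12\pi h_{ij}\right),
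\end{equation}
where $\pi=h_{ij}\pi^{ij}=-\kappa^2\sqrt h\,K$. The canonical action is
\begin{equation}\label{Scan}
 S_c=\int dt\,d^3x\left(\pi^{ij}\dot h_{ij}+p_\Psi\dot\Psi+\sigma_a\dot\tau_a^0-N\cH_T-N^i\cH_i-\tau_a^i\partial_i\sigma_a\right),
\end{equation}
with
\begin{align}
 \cH_T&=\frac{2}{\kappa^2\sqrt h}\left(\pi^{ij}\pi_{ij}-\tfrac12\pi^2\right)-\frac{\kappa^2}{2}\sqrt h\,\sR+\sqrt h\,\lambda+\cH_T^\mathrm{m},\\
 \cH_i&=-2h_{ij}D_k\pi^{jk}+\cH_i^\mathrm{m}.
\end{align}
The multipliers impose $\cH_\mu=(\cH_T,\cH_i)\approx0$ and $\partial_i\sigma_a\approx0$.

None of these constraints contains $\tau_a^0$. Hence $\partial_i\sigma_a$ commutes with all of them, and the brackets $\pb{\cH_\mu,\cH_\nu}$ can be computed with $\sigma_a(x)$ treated as external functions. On the surface $\partial_i\sigma_a=0$ they are the brackets of GR, which vanish when $\cH_\mu=0$. Thus all constraints are first class. The Hamiltonian is a combination of them, so no further constraints arise.

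\subsection{Counting of physical degrees of freedom}

The constraints $\partial_i\sigma_a$ are reducible. We replace them with an irreducible set by a decomposition that does not involve the metric. Choose a fixed positive density $\varepsilon$ with unit integral, and a real orthonormal basis $f_0=1,f_1,f_2,\ldots$ of smooth functions in $L^2(\Sigma,\varepsilon)$. Expand
\begin{equation}
 \sigma_a(x)=\sigma_a+\sum_{m\ge1}\sigma_a^mf_m(x),\qquad \tau_a^0(x)=\varepsilon(x)\Bigl(T_a+\sum_{m\ge1}T_a^mf_m(x)\Bigr).
\end{equation}
Then $(T_a,\sigma_a)$ and $(T_a^m,\sigma_a^m)$ are canonical pairs. The last term of Eq.~\eqref{Scan} becomes $\sum_{m\ge1}\sigma_a^m\int d^3x\,f_m\partial_i\tau_a^i$. Every density with vanishing integral on $\Sigma$ is a divergence, so the coefficients of the $\sigma_a^m$ are independent multipliers. The divergence-free part of $\tau_a^i$ drops out of the action.

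We fix the gauge for the constraints $\sigma_a^m\approx0$ by $T_a^m=0$. This deletes complete canonical pairs and leaves all other brackets unchanged. What remains is the ADM phase space together with $n$ global pairs,
\begin{equation}
 \pb{T_a,\sigma_b}=\delta_{ab},\qquad H=\int d^3x\left(N\cH_T+N^i\cH_i\right).
\end{equation}
Every model \eqref{S} therefore has $6-4=2$ local gravitational degrees of freedom and $n$ global ones, and the $\sigma_a$ are conserved. In particular, Omnia Sequestra is canonically equivalent to the unimodular theory of Ref.~\cite{HT} together with a pair $(T_2,\sigma_2)$ that does not appear in the Hamiltonian.

\subsection{Flux variables and their Poisson brackets}
\label{sec:flux}

The Gauss--Bonnet term does not disappear from the theory, because it is $W_a$, and not $T_a$, that has to be prescribed. By Eq.~\eqref{shift},
\begin{equation}
 W_a=T_a-u_{r,a}Q_r .
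\end{equation}
The term with $Q_R$ is removed by passing to the Einstein frame,
\begin{equation}\label{Einstein}
 \bar h_{ij}=\frac{\kappa^2}{\MP^2}h_{ij},\qquad \bar\pi^{ij}=\frac{\MP^2}{\kappa^2}\pi^{ij},\qquad \bar T_a=T_a-(\kappa^2)_{,a}Q_R .
\end{equation}
Indeed, $\int\pi^{ij}\delta h_{ij}=\int\bar\pi^{ij}\delta\bar h_{ij}+Q_R\,\delta\kappa^2$. Hence the one-form $\int\pi^{ij}\delta h_{ij}-T_a\delta\sigma_a$ keeps its form, and the transformation is canonical. Define $\bar K_{ij}$ by Eq.~\eqref{pi} with barred variables and with $\MP^2$ in place of $\kappa^2$. Then $\bar K_{ij}=(\kappa/\MP)K_{ij}$, so the one-forms $\Gamma^I$ and $\sK^I$ on $\Sigma$ are unchanged. Consequently
\begin{equation}\label{W}
 W_a=\bar T_a-\theta_{,a}\,Q_G[\bar h,\bar\pi]-\vartheta_{,a}\,Q_P[\bar h,\bar\pi],
\end{equation}
where $Q_G$ and $Q_P$ have no explicit dependence on $\sigma$. The second derivatives of $\theta$ and $\vartheta$ cancel in the bracket of two flux variables, which is
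\begin{equation}\label{WW}
 \pb{W_a,W_b}=(\theta_{,a}\vartheta_{,b}-\theta_{,b}\vartheta_{,a})\pb{Q_G,Q_P}.
\end{equation}

We shall need the two functionals near flat data, where their first variations vanish. Take $\bar h_{ij}=\delta_{ij}+\gamma_{ij}$ and $\bar\pi^{ij}=p^{ij}$, with $\gamma$ and $p$ transverse and traceless (TT). Let $(\curl\gamma)_{ij}=\epsilon_{ikl}\partial_k\gamma_{lj}$, so that $\curl^2=-\Delta$ on TT tensors. To first order, $\Gamma=\frac12\curl\gamma$, $\sK=2p/\MP^2$ and $\sG=\frac12\curl^2\gamma$. The quadratic parts are therefore
\begin{equation}\label{Q2}
 Q_G^{(2)}=-\frac{8}{\MP^2}\int p\cdot\curl^2\gamma,\qquad
 Q_P^{(2)}=\int\left(\gamma\cdot\curl^3\gamma-\frac{16}{\MP^4}\,p\cdot\curl p\right).
\end{equation}
By rotational invariance, TT modes do not mix with other modes at this order. We find
\begin{equation}
 \pb{Q_G,Q_P}^{(2)}=\frac{16}{\MP^2}\int\left(\gamma\cdot\curl^5\gamma+\frac{16}{\MP^4}\,p\cdot\curl^3p\right),
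\end{equation}
which is nonzero for a circularly polarized wave. Thus, if $\theta$ and $\vartheta$ vary independently, the flux variables do not commute. In the models of Refs.~\cite{KPSZ,KP2} they do.

\section{Path integral and the values of the constants}
\label{sec:PI}

\subsection{Canonical path integral}

Let $(q,p;\cT_a,\sigma_a)$ be any canonical coordinates on the phase space obtained above in which the $\sigma_a$ are momenta. Since $\pb{\sigma_a,\cH_\mu}=0$, the constraints do not depend on $\cT_a$. We choose gauge conditions for the diffeomorphisms that involve neither $\cT_a$ nor $T_a^m$. The Faddeev--Popov matrix is then block triangular, and its block $\pb{T_a^m,\sigma_b^{m'}}$ is the unit matrix. The nonzero modes thus contribute a constant, and
\begin{equation}
 \langle q_f,\cT_f|q_i,\cT_i\rangle=\int\cD\sigma\,\cD\cT\,\cD\mu\,\exp i\!\int dt\left(\sigma_a\dot\cT_a+\int d^3x\,p\dot q-H\right).
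\end{equation}
Here $\cD\mu$ is the gauge-fixed canonical measure of GR for $q$, $p$, $N$ and $N^i$, which is independent of $\cT_a$.

Divide the time interval into $L$ steps. There are $L$ integrations with measure $d^n\sigma/(2\pi)^n$, and $L-1$ integrations over the intermediate values of $\cT$. Each of the latter gives $(2\pi)^n$ times a delta function that equates consecutive values of $\sigma$. One integration is left:
\begin{equation}\label{Z}
 \langle q_f,\cT_f|q_i,\cT_i\rangle=\int_{\cD_\sigma}\frac{d^n\sigma}{(2\pi)^n}\,e^{i\sigma_a(\cT_f-\cT_i)_a}\,Z_\mathrm{GR}(q_f,q_i;\sigma).
\end{equation}
The factor $Z_\mathrm{GR}$ is the amplitude of GR with constant couplings $\kappa^2(\sigma)$ and $\lambda(\sigma)$, and with the variables $q$ fixed at both ends. Equation~\eqref{Z} extends the Fourier duality between the cosmological constant and the four-volume, which is familiar from unimodular gravity \cite{HT,Unruh,DLS} and has been applied to other constants in minisuperspace \cite{Magueijo}.

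Sequestering corresponds to $\cT_a=W_a$. Stationarity of the phase with respect to $\sigma_a$ then requires
\begin{equation}\label{saddle}
 c_a=\int dt\,\frac{\partial H}{\partial\sigma_a}\bigg|_{q,p}=\int dt\pb{W_a,H}=\int dt\pb{T_a,H}-u_{r,a}\bigl[Q_r\bigr]_{t_i}^{t_f}.
\end{equation}
The bracket $\pb{T_a,H}$ is minus the derivative of the ADM Lagrangian with respect to $\sigma_a$, and $[Q_r]_{t_i}^{t_f}=\int dY_r$. Hence Eq.~\eqref{saddle} is exactly the global constraint \eqref{global}.

\subsection{Relation of the gravitational and cosmological constants}

For the model \eqref{modelI} we have $W_a=\bar T_a$, so we can take $q=(\bar h_{ij},\Psi)$. This agrees with the Einstein-frame boundary condition of Ref.~\cite{KPS}. The measure that was left unspecified in Ref.~\cite{BKO} is replaced, at fixed fluxes, by
\begin{equation}\label{measure}
 \left|\frac{d\sigma_1}{d\lambda}\frac{d\sigma_2}{d\kappa^2}\right|e^{i(c_1\sigma_1+c_2\sigma_2)}\,\frac{d\lambda\,d\kappa^2}{(2\pi)^2}.
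\end{equation}
Let $\cV$ be the four-volume and $\langle\,\cdot\,\rangle$ the spacetime average. Equation~\eqref{saddle} gives $c_1=\lambda_{,1}\cV$ and $c_2=-\frac12(\kappa^2)_{,2}\cV\langle R\rangle$. For a perfect fluid, the trace of the Einstein equation then yields
\begin{equation}\label{relation}
 \lambda=\frac14\langle3p-\rho\rangle-\frac{\kappa^2\lambda_{,1}}{2(\kappa^2)_{,2}}\,\frac{c_2}{c_1}.
\end{equation}
This is the classical relation of Ref.~\cite{KPSZ}. It differs from the relation $\lambda\approx\frac12\langle p-\rho\rangle$ of Ref.~\cite{BKO}, which was obtained by setting the on-shell action, rather than its derivatives, to zero. For example, a radiation universe with $\lambda=0$ has $R=0$ and is a stationary point with $c_2=0$, although $\frac12\langle p-\rho\rangle=-\frac13\langle\rho\rangle$. The phase in Eq.~\eqref{measure} is essential here. Without it, stationarity in $\lambda$ would require $\cV=0$.

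\section{Boundary variables for variable topological couplings}
\label{sec:nogo}

\subsection{Formal Einstein frame}

To use Eq.~\eqref{Z} for the other models, we need variables $q$ that commute with each other and with the flux variables \eqref{W}. From now on we work in the Einstein frame and omit the bars.

For Omnia Sequestra, Ref.~\cite{CLP} imposes $\delta h_{ij}=A_{ij}\,\delta\theta$, where the tensor $A_{ij}$ depends on $K_{ij}$. The exterior derivative of the one-form $\delta h_{ij}-A_{ij}\delta\theta$ contains $(\partial A_{ij}/\partial K_{kl})\,\delta K_{kl}\wedge\delta\theta$, which does not vanish on the allowed variations. The condition therefore fails the Frobenius criterion, and it does not amount to fixing a set of variables.

A solution exists as a formal series. For $\vartheta=0$, consider the canonical transformation $f\mapsto\exp(-\pb{\,\cdot\,,\theta Q_G})f$. It leaves $\sigma_a$ fixed and maps $T_a$ to $W_a$. Hence it maps $h_{ij}$ to variables with the required brackets,
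\begin{equation}\label{series}
 \sum_{\ell\ge0}\frac{(-\theta)^\ell}{\ell!}\pb{\,\cdot\,,Q_G}^\ell h_{ij}
 =h_{ij}+\frac{16\theta}{\MP^2}\left(\mathcal R_{ij}-\tfrac14\mathcal R^k{}_k\,h_{ij}\right)+O(\theta^2),
\end{equation}
where $\mathcal R_{ij}=\sR_{ij}+KK_{ij}-K_{ik}K^k{}_j$. Such transformations are known for constant topological couplings in connection variables \cite{RP,KS}.

By Eq.~\eqref{Q2}, the series multiplies a TT mode of $h_{ij}$ with wave number $k$ by $\exp(8\theta k^2/\MP^2)$, and its momentum by the inverse factor. It is thus a derivative expansion of infinite order, which can be truncated only for $8|\theta|k^2\ll\MP^2$. One might hope to obtain a local expression by starting from variables other than $h_{ij}$. We now show that this is impossible.

\subsection{Local boundary variables}

Let $z=(h_{ij},\Psi;\pi^{ij},p_\Psi)$ denote the $\nu$ canonical pairs of fields, with $\pb{z(x),z(y)^T}=J\delta(x-y)$ and $J$ the standard symplectic matrix. A \emph{local function} is a smooth function of $x$, $\sigma$ and finitely many spatial derivatives $\partial^\alpha z(x)$, where $\alpha$ is a multi-index. It need only be defined on some open set of these arguments. It need not be polynomial or covariant.

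A \emph{complete set of local boundary variables} consists of $\nu$ local functions $B_s$, defined on a common open set, such that
\begin{enumerate}
\item[(i)] $\pb{B_s(x),B_{s'}(y)}=0$;
\item[(ii)] $\pb{B_s(x),W_a}=0$;
\item[(iii)] the variations $\partial^\alpha\delta B_s$ with respect to $z$, for all $s$ and $\alpha$, are pointwise linearly independent.
\end{enumerate}
Conditions (i) and (ii) say that the $B_s$ can be prescribed together with each other and with the flux variables. Condition (iii) says that they obey no differential identities, so their values are free data. Dirichlet, Neumann and mixed variables all satisfy (i) and (iii). Our result is the following.

\medskip\noindent
\emph{A complete set of local boundary variables exists if $d\theta=d\vartheta=0$. No such set exists on any open set on which $d\theta$ or $d\vartheta$ is nonzero.}
\medskip

The first part follows from Eq.~\eqref{W}, with $B=(h_{ij},\Psi)$. For the second part we prove a more general criterion, which is needed again in Sect.~\ref{sec:local}.

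Assign weight $|\alpha|$ to the derivative $\partial^\alpha$ of a configuration variable, and weight $|\alpha|+1$ to that of a momentum. Suppose that one of the flux variables has the form $W_a=T_a-Q$. Here $Q$ is a linear combination, with coefficients depending on $\sigma$, of $Q_P$ and of integrals of covariant scalars of weight three that are polynomial in $K_{ij}$, the spatial curvature and their derivatives. Then $\pb{h_{ij},Q}$ and $\pb{\pi^{ij},Q}$ are homogeneous polynomials of weights two and three in the variables of positive weight. Their coefficients depend only on $h_{ij}$ and $\sigma$. This holds also for $Q_P$, since the variation of its Chern--Simons term is the Cotton tensor.

Linearize $\pb{z,Q}$ about a constant metric and $\pi^{ij}=0$, and replace $\partial_j$ by $i\xi_j$. We call the resulting $2\nu\times2\nu$ matrix $M(\xi)$. Its matter rows and columns are zero. For real $\xi$ it equals $J$ times the Hermitian symbol of the Hessian of $Q$, and hence
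\begin{equation}\label{skew}
 M(\xi)J=-JM(\xi)^\dagger .
\end{equation}
The criterion is as follows.

\medskip\noindent
\emph{If $M(\xi)$ has a nonzero eigenvalue for every real $\xi\neq0$, then at most $\nu-1$ local functions can satisfy conditions (i)--(iii).}

\subsection{Proof of the criterion}

Leading symbols are a standard means of restricting the conserved quantities of evolution equations \cite{Olver}. We combine them with a count of dimensions.

Define
\begin{equation}
 Xf=\pb{W_a,f}=f_{,a}+\pb{f,Q}.
\end{equation}
This is a derivation on local functions that commutes with spatial derivatives. By a \emph{form} we mean a finite sum $P=\sum_\alpha P_\alpha\,\partial^\alpha\delta z$, where the $P_\alpha$ are row vectors of local functions. We extend $X$ to forms by the Leibniz rule and by $X\partial^\alpha\delta z=\partial^\alpha\delta(Xz)$. The chain rule then gives $X\delta f=\delta Xf$ for every local function $f$.

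Give each component of $\partial^\alpha\delta z$ the weight of the corresponding component of $\partial^\alpha z$, and give the coefficients $P_\alpha$ no weight. If $P$ has weight at most $w$, its symbol $P^{(w)}(\xi)$ is the row vector obtained from its terms of weight $w$ by $\partial\to i\xi$.

The terms of highest weight in $\delta(Xz)$ come from those monomials of $Xz$ that contain a single variable of positive weight. These are exactly the terms that survive in the linearization defining $M$, with the constant metric equal to $h_{ij}(x)$. Acting with $X$ on the coefficients $P_\alpha$ does not raise the weight. Therefore $XP$ has weight at most $w+2$, and
\begin{equation}\label{symbol}
 (XP)^{(w+2)}(\xi)=P^{(w)}(\xi)\,M(\xi).
\end{equation}
This holds for arbitrary field configurations.

Now let $k$ functions $B_s$ satisfy (i)--(iii), and let the forms $\delta B_s$ have weight at most $w_0$. Fix an integer $m\ge0$. The forms $\partial^\alpha\delta B_s$ with $|\alpha|\le m$ have weight at most $m+w_0$. By (iii) they are pointwise independent, and their number is
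\begin{equation}
 n_m=k\binom{m+3}{3}.
\end{equation}

\emph{Step 1: a basis with independent symbols.}
Order the components of $\partial^\alpha\delta z$ by decreasing weight, and apply Gaussian elimination to these $n_m$ forms. At each stage, take the first column in which some remaining entry is not identically zero. Shrink the open set so that this entry vanishes nowhere, and use it as the pivot. After finitely many stages we have, on a nonempty open set, forms
\begin{equation}\label{Pj}
 P_j=\sum_{s,\,|\alpha|\le m}b_{js\alpha}\,\partial^\alpha\delta B_s,\qquad j=1,\ldots,n_m,
\end{equation}
in echelon form, where the $b_{js\alpha}$ are local functions. The weight $w_j$ of $P_j$ is that of its pivot. Put $\hat P_j=P_j^{(w_j)}$, and evaluate all symbols at one point of the open set. Since the pivots are distinct, the $\hat P_j(\xi)$ are linearly independent over $\mathbb C$ as polynomial row vectors. Their degrees are at most $m+w_0$.

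\emph{Step 2: use of condition (ii).}
We have $X\partial^\alpha\delta B_s=0$, so $X^\ell$ acts only on the coefficients in Eq.~\eqref{Pj}. Thus $X^\ell P_j$ has weight at most $m+w_0$ for every $\ell$. When $w_j+2\ell>m+w_0$, Eq.~\eqref{symbol} gives $\hat P_jM^\ell=0$. Hence, for each real $\xi\ne0$, the rows $\hat P_j(\xi)$ lie in
\begin{equation}
 \mathcal N_\xi=\{v\in\mathbb C^{2\nu}:\ vM(\xi)^{2\nu}=0\}.
\end{equation}
Since $M(\xi)$ has a nonzero eigenvalue, $\dim\mathcal N_\xi<2\nu$.

\emph{Step 3: use of condition (i).}
Regard forms as differential operators acting on $\delta z$, and write $\delta B_s=L_s\delta z$. Condition (i) states that $L_sJL_{s'}^\dagger=0$. By Eq.~\eqref{Pj}, this implies $P_jJP_l^\dagger=0$. The part of this operator of order $w_j+w_l-1$ gives
\begin{equation}
 \hat P_j(\xi)\,J\,\hat P_l(\xi)^\dagger=0 .
\end{equation}
So the rows $\hat P_j(\xi)$ span an isotropic subspace for the nondegenerate Hermitian form $ivJv'^\dagger$.

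The space of rows is the direct sum of $\mathcal N_\xi$ and the image of $M(\xi)^{2\nu}$. The two summands are orthogonal by Eq.~\eqref{skew}, so the Hermitian form is nondegenerate on $\mathcal N_\xi$. An isotropic subspace of $\mathcal N_\xi$ therefore has dimension at most $\frac12\dim\mathcal N_\xi<\nu$. We conclude that the matrix with rows $\hat P_j(\xi)$ has rank at most $\nu-1$ for every real $\xi\ne0$.

\emph{Step 4: counting.}
All $\nu\times\nu$ minors of this polynomial matrix vanish identically. Hence there are $\nu-1$ columns of which all other columns are linear combinations, with coefficients rational in $\xi$. A constant linear combination of the rows that vanishes in these columns vanishes altogether. By Step 1, the rows thus remain independent over $\mathbb C$ when restricted to these columns. Each restricted row consists of $\nu-1$ polynomials in three variables of degree at most $m+w_0$. It follows that
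\begin{equation}
 k\binom{m+3}{3}\le(\nu-1)\binom{m+w_0+3}{3}.
\end{equation}
This inequality holds for every $m$. Letting $m\to\infty$ gives $k\le\nu-1$, which proves the criterion.

\subsection{Application to the flux variables}

For the flux variable \eqref{W} we have $Q=\theta_{,a}Q_G+\vartheta_{,a}Q_P$. The matrix $M(\xi)$ preserves the TT modes of each helicity, on which $\curl$ has the eigenvalue $\eta=\pm|\xi|$. By Eq.~\eqref{Q2}, it acts on $(\gamma,p)$ as
\begin{equation}
 \begin{pmatrix}-8\theta_{,a}\eta^2/\MP^2&-32\vartheta_{,a}\eta/\MP^4\\[1mm]-2\vartheta_{,a}\eta^3&8\theta_{,a}\eta^2/\MP^2\end{pmatrix}.
\end{equation}
The eigenvalues are
\begin{equation}\label{eigen}
 \pm\frac{8|\xi|^2}{\MP^2}\sqrt{(\theta_{,a})^2+(\vartheta_{,a})^2}\qquad(\text{no sum over }a).
\end{equation}
If $d\theta$ or $d\vartheta$ is nonzero at a point, we can choose $a$ so that these eigenvalues are nonzero in a neighborhood. The criterion then excludes a complete set, and the proof of our result is finished.

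The eigenvalues \eqref{eigen} would vanish for the complex couplings $\vartheta=\pm i\theta$. This is the self-dual case, where the topological term is known to generate a transformation of finite order \cite{Montesinos}. It is not available for a real Lorentzian action.

The result concerns complete sets of variables, which are what label the states in a transition amplitude. It does not exclude isolated boundary conditions such as $K_{ij}=0$. That particular condition, however, makes $\int d^4x\sqrt{-g}\,\cG$ vanish for every history, so it gives no constraint on the curvature.

\section{A local boundary problem for sequestering graviton loops}
\label{sec:local}

\subsection{Corrected flux}

We now specialize to Omnia Sequestra, Eq.~\eqref{modelII}. Since the obstruction lies in the flux variable, we may try to prescribe instead
\begin{equation}
 \tilde W_a=W_a+\theta_{,a}(Q_G-Q)=T_a-\theta_{,a}Q
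\end{equation}
for some local functional $Q$. This changes no field equation. We require $Q$ to be of the same type as $Q_G$, namely covariant, polynomial, parity even and of weight three. Then no new mass scale is introduced. Up to divergences, the general such functional is
\begin{equation}\label{Qgen}
 Q=\int d^3x\sqrt h\left[f(K)+b_1K\,\sR+b_2\left(K^{ij}-\tfrac13Kh^{ij}\right)\sR_{ij}\right],
\end{equation}
where $f$ is a homogeneous cubic invariant of $K^i{}_j$ and $b_1,b_2$ are numbers. From Eq.~\eqref{pi},
\begin{equation}
 \pb{h_{ij},Q}=\frac{1}{\MP^2}\left[-b_1\sR\,h_{ij}+2b_2\left(\sR_{ij}-\tfrac13\sR\,h_{ij}\right)\right]+O(K^2).
\end{equation}
There is no term linear in the momentum. Hence $M(\xi)$ is block triangular, and the eigenvalues of its metric block are eigenvalues of $M(\xi)$.

If $b_2\ne0$, the TT modes have the eigenvalue $b_2|\xi|^2/\MP^2$. If $b_2=0$, the mode $\delta h_{ij}=\phi h_{ij}$, for which $\delta\,\sR=2|\xi|^2\phi$, has the eigenvalue $-2b_1|\xi|^2/\MP^2$. By the criterion of Sect.~\ref{sec:nogo}, local boundary variables require $b_1=b_2=0$.

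We also ask that $\tilde W_a=W_a$ on intrinsically flat hypersurfaces, so that the global constraint is unchanged for spatially flat cosmologies. Taking constant $K_{ij}$ on a flat torus gives $f=8\det K$. Only one functional of the form \eqref{Qgen} is left:
\begin{equation}\label{Q0}
 Q_0=\int d^3x\,q_0,\qquad q_0=8\sqrt h\det K .
\end{equation}
The corresponding flux variable is
\begin{equation}\label{Wtilde}
 \tilde W_a=\int_\Sigma A_a-8\theta_{,a}\int d^3x\sqrt h\;\sG^{ij}K_{ij}.
\end{equation}

\subsection{Boundary variables and variational principle}

It remains to show that local boundary variables do exist for this choice. We use a shift of the triad, analogous to the one in self-dual gravity \cite{Montesinos} but real and free of derivatives. Let $E^i_I=\sqrt h\,e^i_I$ and $\sK^I_i=K_{ij}e^j_I$. Since $K_{ij}$ is symmetric,
\begin{equation}\label{triad}
 \sK^I_i\,\delta E^i_I=-\tfrac12\sqrt h\,(K^{ij}-Kh^{ij})\,\delta h_{ij}=-\MP^{-2}\,\pi^{ij}\delta h_{ij}.
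\end{equation}
Moreover, $q_0=8\det(\sK^I_i)$ depends on $\sK$ alone. We keep $\sK$ fixed and define
\begin{equation}\label{Etilde}
 \tilde E^i_I=E^i_I+\frac{\theta}{\MP^2}\frac{\partial q_0}{\partial\sK^I_i}=U^i{}_jE^j_I ,
\end{equation}
where
\begin{equation}
 U^i{}_j=\delta^i_j+\frac{8\theta}{\MP^2}\left[K^i{}_kK^k{}_j-KK^i{}_j+\tfrac12\bigl(K^2-K_{kl}K^{kl}\bigr)\delta^i_j\right].
\end{equation}
If $k_1,k_2,k_3$ are the principal curvatures, the eigenvalues of $U$ are $1+8\theta k_2k_3/\MP^2$ and its cyclic permutations. We work in the region where they are positive. It contains all data with $8|\theta|K_{ij}K^{ij}<\MP^2$.

The metric determined by the densitized triad $\tilde E$ is
\begin{equation}\label{htilde}
 \tilde h_{ij}=(\det U)\,h_{ik}\,(U^{-2})^k{}_j .
\end{equation}
The matrix $\sK^I_i\tilde E^i_J=\sqrt h\,K^{IJ}+\theta q_0\delta^{IJ}/\MP^2$ is symmetric. Hence so is $\tilde K_{ij}=\sK^I_i\tilde e^I_j$, where $\tilde e^I$ is the coframe belonging to $\tilde E$. We define $\tilde\pi^{ij}$ from $\tilde h_{ij}$ and $\tilde K_{ij}$ as in Eq.~\eqref{pi}. The map $(h,\pi)\mapsto(\tilde h,\tilde\pi)$ is algebraic, and it is inverted by the same formulas with $\theta\to-\theta$.

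Because $q_0$ is a homogeneous cubic,
\begin{equation}
 \sK^I_i\frac{\partial q_0}{\partial\sK^I_i}=3q_0,\qquad \sK^I_i\,\delta\frac{\partial q_0}{\partial\sK^I_i}=2\delta q_0 .
\end{equation}
Applying Eq.~\eqref{triad} to both sets of variables, we get
\begin{equation}
 \tilde\pi^{ij}\delta\tilde h_{ij}=\pi^{ij}\delta h_{ij}-3q_0\,\delta\theta-2\theta\,\delta q_0 .
\end{equation}
Define $\tilde\tau_a=\tau_a^0-\theta_{,a}q_0$, whose integral over $\Sigma$ is $\tilde W_a$ when $\sigma$ is constant. Then
\begin{equation}\label{potential}
 \pi^{ij}\delta h_{ij}+\sigma_a\delta\tau_a^0=\tilde\pi^{ij}\delta\tilde h_{ij}+\sigma_a\delta\tilde\tau_a+\delta\left[(2\theta+\sigma_a\theta_{,a})\,q_0\right].
\end{equation}
This identity holds pointwise, even when $\sigma$ depends on position. It shows that the transformation is canonical. Thus $(\tilde h_{ij},\Psi)$ is a complete set of local boundary variables for the flux variables \eqref{Wtilde}.

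Equations~\eqref{SSc} and \eqref{potential} also give the boundary term. The action
\begin{equation}\label{Stilde}
 \tilde S=S-\left[\int d^3x\sqrt h\left(\MP^2K+24\,\theta\det K-8(\theta-\sigma_a\theta_{,a})\,\sG^{ij}K_{ij}\right)\right]_{t_i}^{t_f}
\end{equation}
equals $S_c-[\int d^3x\,(2\theta+\sigma_a\theta_{,a})q_0]_{t_i}^{t_f}$. Its variation on shell is therefore
\begin{equation}
 \delta\tilde S=\left[\int d^3x\left(\tilde\pi^{ij}\delta\tilde h_{ij}+p_\Psi\delta\Psi+\sigma_a\delta\tilde\tau_a\right)\right]_{t_i}^{t_f}.
\end{equation}
The action is stationary when $\tilde h_{ij}$, $\Psi$ and $\tilde\tau_a$ are fixed. No boundary condition is imposed on $\lambda$ or $\theta$, so their global variations remain free, as sequestering requires.

\subsection{Path integral and cancellation of vacuum energy}

We can now use Eq.~\eqref{Z} with $q=(\tilde h_{ij},\Psi)$, $\cT_a=\tilde W_a$ and $c_a=[\tilde W_a]_{t_i}^{t_f}$. As in Eq.~\eqref{saddle}, the stationary points satisfy $c_1=\lambda_{,1}\cV$ and $c_2=-\theta_{,2}[Q_0]_{t_i}^{t_f}$. By Eq.~\eqref{Q},
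\begin{equation}\label{newglobal}
 \langle\cG\rangle=-\frac{\lambda_{,1}}{\theta_{,2}}\,\frac{c_2}{c_1}-\frac{8}{\cV}\left[\int d^3x\sqrt h\;\sG^{ij}K_{ij}\right]_{t_i}^{t_f}.
\end{equation}
The first term is the constraint of Ref.~\cite{KP2}. The second is purely geometric. It vanishes when the two boundaries are intrinsically flat, whatever the metric between them. On a Friedmann slice with scale factor $a$ and curvature parameter $k$, the relative size of the correction is $(Q_G-Q_0)/Q_0=3k/\dot a^2$.

Next add a constant vacuum energy, $\cL_\mathrm{m}\to\cL_\mathrm{m}-V$. It may include graviton loops, since their dependence on $\MP$ is now a dependence on a fixed number. Bulk loops cannot make $V$ depend on $\theta$, which is absent from $S_c$; this is the canonical form of the shift symmetry noted in Ref.~\cite{KP2}. The variables \eqref{htilde} contain neither $\lambda$ nor $V$, and $H$ depends on these only through their sum. Let $\lambda$ range over the real line. A shift of the integration variable gives
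\begin{equation}\label{ZV}
 Z_V=\int\frac{d\lambda\,d\theta}{(2\pi)^2}\,\bigl|\sigma_1'(\lambda-V)\,\sigma_2'(\theta)\bigr|\,e^{ic_1\sigma_1(\lambda-V)+ic_2\sigma_2(\theta)}\,Z_\mathrm{GR}(q_f,q_i;\lambda,\theta),
\end{equation}
where $Z_\mathrm{GR}$ is independent of $V$, and depends on $\theta$ only through the meaning of the boundary data. Thus $V$ enters the amplitude only through the argument of $\sigma_1$. No stationary phase approximation is involved. In particular,
\begin{align}
 Z_V(c_1,c_2)&=e^{-ic_1V/\mu^4}Z_0(c_1,c_2)&&\text{for }\sigma_1=\lambda/\mu^4,\\
 Z_V(c_1,c_2)&=e^{-V/\mu^4}Z_0(e^{-V/\mu^4}c_1,c_2)&&\text{for }\sigma_1=e^{\lambda/\mu^4}.
\end{align}
In the first case the vacuum energy changes only the phase. In the second it rescales one flux, by a factor of order one if $|V|\lesssim\mu^4$.

Finally, we check in an example that the new boundary data determine the couplings. Take $\sigma_1=\lambda/\mu^4$ and $\sigma_2=\theta$, no matter apart from $V$, and isotropic metrics on a flat torus of unit coordinate volume. Let the data satisfy $c_1>0>c_2$ and $\tilde a_f>\tilde a_i$. The solutions have a constant Hubble rate $H_*$, and
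\begin{equation}
 \tilde a^2=a^2\left(1+\frac{8\theta H_*^2}{\MP^2}\right),\qquad \frac{c_1}{\mu^4}=\frac{a_f^3-a_i^3}{3H_*},\qquad c_2=-8H_*^3\,(a_f^3-a_i^3).
\end{equation}
These equations have exactly one solution,
\begin{equation}
 H_*=\left(-\frac{\mu^4c_2}{24\,c_1}\right)^{1/4},\qquad
 \left(1+\frac{8\theta H_*^2}{\MP^2}\right)^{3/2}=\frac{\mu^4(\tilde a_f^3-\tilde a_i^3)}{3H_*c_1},
\end{equation}
and the Friedmann equation gives $\lambda=3\MP^2H_*^2-V$. The geometry and $\theta$ are independent of $V$. Linear sequestering functions are usually excluded as degenerate \cite{KP2,CLP,SZ}. In this example the boundary metrics supply the missing condition, and both couplings are determined.

\section{Conclusions}
\label{sec:conc}

We have obtained the canonical formulation of local vacuum energy sequestering for arbitrary variable cosmological, gravitational, Gauss--Bonnet and Pontryagin couplings. After the shift \eqref{shift}, all constraints are first class. Every model has the local degrees of freedom of GR and one global pair for each three-form. The topological couplings survive only in the flux variables \eqref{W}. The path integral is the Fourier transform \eqref{Z} of the amplitude of GR. For the original local model, this fixes the weight left open in Ref.~\cite{BKO} and replaces the relation proposed there with Eq.~\eqref{relation}.

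A complete set of local boundary variables is compatible with the original fluxes precisely when the topological couplings are fixed. Thus the term that protects the cosmological constant from graviton loops also obstructs a local labeling of the initial and final states. The obstruction comes from the intrinsic curvature in the Chern--Myers functional. Among the flux corrections of the form \eqref{Qgen} that vanish on flat boundaries, exactly one avoids it. It leads to the boundary metric \eqref{htilde}, the action \eqref{Stilde} and the amplitude \eqref{ZV}, in which the cancellation of vacuum energy is retained.

We have assumed closed spatial sections, and we have not studied the boundary counterterms that loop corrections may require. Both questions can now be addressed starting from the explicit action \eqref{Stilde}.

\begin{thebibliography}{99}
\bibitem{Weinberg} S.~Weinberg, Rev. Mod. Phys. \textbf{61}, 1 (1989).
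\bibitem{Padilla} A.~Padilla, ``Lectures on the cosmological constant problem,'' arXiv:1502.05296.
\bibitem{HT} M.~Henneaux and C.~Teitelboim, Phys. Lett. B \textbf{222}, 195 (1989).
\bibitem{Unruh} W.~G.~Unruh, Phys. Rev. D \textbf{40}, 1048 (1989).
\bibitem{KPSZ} N.~Kaloper, A.~Padilla, D.~Stefanyszyn and G.~Zahariade, Phys. Rev. Lett. \textbf{116}, 051302 (2016), arXiv:1505.01492.
\bibitem{KP1} N.~Kaloper and A.~Padilla, Phys. Rev. Lett. \textbf{112}, 091304 (2014).
\bibitem{KP2} N.~Kaloper and A.~Padilla, ``Vacuum energy sequestering and graviton loops,'' arXiv:1606.04958.
\bibitem{CLP} B.~Coltman, Y.~Li and A.~Padilla, ``Cosmological consequences of Omnia Sequestra,'' arXiv:1903.02829.
\bibitem{BKO} R.~Bufalo, J.~Kluso\v{n} and M.~Oksanen, ``Canonical formulation and path integral for local vacuum energy sequestering,'' arXiv:1606.01282.
\bibitem{NvD} Y.~J.~Ng and H.~van Dam, Phys. Rev. Lett. \textbf{65}, 1972 (1990).
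\bibitem{SZ} A.~Svesko and G.~Zahariade, ``On the constraint structure of vacuum energy sequestering,'' arXiv:1812.11625.
\bibitem{JSVY} P.~Jirou\v{s}ek, K.~Shimada, A.~Vikman and M.~Yamaguchi, ``Losing the trace to find dynamical Newton or Planck constant,'' arXiv:2011.07055.
\bibitem{Magueijo} J.~Magueijo, ``Connection between cosmological time and the constants of Nature,'' arXiv:2110.05920.
\bibitem{Ashtekar} A.~Ashtekar, Phys. Rev. Lett. \textbf{57}, 2244 (1986).
\bibitem{Chern} S.-S.~Chern, Ann. Math. \textbf{46}, 674 (1945).
\bibitem{Myers} R.~C.~Myers, Phys. Rev. D \textbf{36}, 392 (1987).
\bibitem{DLS} A.~Daughton, J.~Louko and R.~D.~Sorkin, ``Instantons and unitarity in quantum cosmology with fixed four-volume,'' arXiv:gr-qc/9805101.
\bibitem{KPS} N.~Kaloper, A.~Padilla and D.~Stefanyszyn, ``Sequestering effects on and of vacuum decay,'' arXiv:1604.04000.
\bibitem{RP} D.~J.~Rezende and A.~Perez, ``4d Lorentzian Holst action with topological terms,'' arXiv:0902.3416.
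\bibitem{KS} R.~K.~Kaul and S.~Sengupta, ``Topological parameters in gravity,'' arXiv:1106.3027.
\bibitem{Olver} P.~J.~Olver, \emph{Applications of Lie Groups to Differential Equations}, 2nd ed. (Springer, New York, 1993).
\bibitem{Montesinos} M.~Montesinos, ``Self-dual gravity with topological terms,'' arXiv:gr-qc/0104068.
\end{thebibliography}

\end{document}
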